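\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\begin{center}
{\large\bf Rees algebras and powers of ideals of vertex covers\\
of perfect graphs: a direct proof of normality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $J$ be the ideal of vertex covers of a perfect graph $G$.
Villarreal proved that the Rees algebra of $J$ is normal. We give a short
proof, by induction on monomials, that uses nothing about perfect graphs
except their definition. The same induction yields the Gorenstein
property of this algebra and the generators of the symbolic Rees algebra
of the edge ideal of $G$.
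\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $X=\{x_1,\ldots,x_n\}$ with at least one
edge. We regard its vertices as the variables of a polynomial ring
$R=K[x_1,\ldots,x_n]$ over a field $K$. For $a\in\mathbb{N}^n$ and
$S\subset X$ we put
$$
x^a=x_1^{a_1}\cdots x_n^{a_n},\qquad x_S=\prod_{x_i\in S}x_i,\qquad
\deg_S(x^a)=\sum_{x_i\in S}a_i .
$$
A {\it vertex cover\/} of $G$ is a subset of $X$ that meets every edge.
The complements of the vertex covers are the {\it independent sets\/}. A
{\it clique\/} is a set of pairwise adjacent vertices; the empty set and
the singletons count as cliques. The graph $G$ is {\it perfect\/} if each
$W\subset X$ can be partitioned into as many independent sets as there
are vertices in a largest clique contained in $W$. It is {\it unmixed\/}
if its minimal vertex covers all have the same size.

The {\it ideal of vertex covers\/} and the {\it edge ideal\/} of $G$ are
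$$
J=I_c(G)=(x_C\,\vert\, C\mbox{ is a vertex cover}),\qquad
I=I(G)=(x_e\,\vert\, e\mbox{ is an edge}).
$$
We are concerned with two subrings of $R[t]$, the {\it Rees algebra\/} of
$J$ and the {\it symbolic Rees algebra\/} of $I$:
$$
R[Jt]=\bigoplus_{b\geq 0}J^bt^b,\qquad
R_s(I)=\bigoplus_{b\geq 0}I^{(b)}t^b .
$$

The main theorem of \cite{perfect} states that $R[Jt]$ is normal when $G$
is perfect. Its proof uses the perfect graph theorem, the polyhedral
results of Lov\'asz and Chv\'atal \cite{lovasz,chvatal}, total dual
integrality and Ehrhart rings. It first treats graphs whose maximal
cliques have equal size, and reaches the general case by gluing cliques
and taking minors. Brennan, Dupont and Villarreal \cite{ainv} recovered
the theorem from a duality for integer rounding properties, which rests
on blocking and antiblocking polyhedra.

The shortest earlier route that we know is implicit in the work of
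Francisco, H\`a and Van Tuyl \cite[Sections~4 and 5]{FHVT}. One translates
membership in $J^b$ into the colourability of a larger graph, obtained by
expanding vertices into cliques. One shows that this graph is perfect by
the replication lemma of Lov\'asz \cite{lovasz}, colours it, and
translates the colouring back. Each of these approaches needs a theorem on
perfect graphs that has to be proved separately.

In Section~\ref{rees} we prove directly that the monomials of $J^b$ are
cut out by one inequality for each clique (Theorem~\ref{powers}). The
induction has two steps: multiply by a variable, then divide by a vertex
cover that omits this variable. The graph $G$ never changes, and no
polyhedra or auxiliary lemmas are needed. Normality follows at once
(Theorem~\ref{normal}), and this is the entire proof of the main theorem.
We then deduce that $R[Jt]$ is Gorenstein (Corollary~\ref{gorenstein}).
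In Section~\ref{symbolic} we obtain the remaining main result of
\cite{perfect}, the description of $R_s(I)$ by cliques
(Theorem~\ref{symbolic-cliques}).

Our contribution is the shortened argument, and its ingredients have the
following sources. The clique inequalities are those of
\cite[Proposition~2.2]{perfect}. Under the substitution
$a_i\mapsto b-a_i$, Theorem~\ref{powers} is equivalent to the weighted
colouring theorem of Fulkerson and Lov\'asz \cite{fulkerson,lovasz}, which
we do not assume. Case (A) of its proof is the observation in
\cite[Theorem~3.2]{FHVT}. The choice of the cover in Case (B) adapts
Lov\'asz's idea of removing the colour class of the replicated vertex; see
\cite[Section~2]{trotignon}.

General references are \cite{BHer} for commutative algebra and
\cite{trotignon} for perfect graphs.

\section{Perfect graphs, cliques, and Rees algebras}\label{rees}

We keep the notation of the introduction. Given $b\in\mathbb{N}$, call a
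monomial $m\in R$ {\it $b$-admissible\/} if
$$
\deg_Q(m)\geq b(|Q|-1)\quad\mbox{for every clique }Q\mbox{ of }G.
$$

\begin{Theorem}\label{powers}
If $G$ is perfect, then a monomial lies in $J^b$ if and only if it is
$b$-admissible.
\end{Theorem}

\demo $\Rightarrow$) A vertex cover omits at most one vertex of a clique.

$\Leftarrow$) Let $x^a$ be $b$-admissible. We use induction on $b$ and,
for fixed $b$, on $\sum_i\max\{b-a_i,0\}$. Since $J^0=R$, we may take
$b\geq 1$.

Case (A): $a_i\geq b-1$ for all $i$. Let $W=\{x_i\,\vert\, a_i=b-1\}$. A
clique $Q\subset W$ satisfies $(b-1)|Q|\geq b(|Q|-1)$, that is,
$|Q|\leq b$. As $G$ is perfect, $W$ is a disjoint union of $b$ independent
sets $S_1,\ldots,S_b$, some possibly empty. Then
$$
x_{X\setminus S_1}\cdots x_{X\setminus S_b}=(x_1\cdots x_n)^b/x_W
$$
lies in $J^b$ and divides $x^a$.

Case (B): $a_k\leq b-2$ for some $k$. The monomial $x_kx^a$ is
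$b$-admissible, so by the inner induction it is a multiple of
$x_{C_1}\cdots x_{C_b}$ for some vertex covers $C_1,\ldots,C_b$. Because
$a_k+1<b$, one of these covers, call it $C$, omits $x_k$. Thus $m=x^a/x_C$
is a monomial of $R$, and $x_km\in J^{b-1}$. For a clique $Q$ we have
$$
\begin{array}{ll}
\deg_Q(m)=\deg_Q(x_km)\geq (b-1)(|Q|-1)&\mbox{if }x_k\notin Q,\\[1mm]
\deg_Q(m)=\deg_Q(x^a)-|Q\cap C|\geq b(|Q|-1)-(|Q|-1)&\mbox{if }x_k\in Q.
\end{array}
$$
The first line uses the implication already proved, and the second uses
$x_k\notin C$. So $m$ is $(b-1)$-admissible. By the outer induction
$m\in J^{b-1}$, and hence $x^a=x_Cm\in J^b$. \QED

\begin{Theorem}[\rm{\cite[Theorem~2.10]{perfect}}]\label{normal}
The Rees algebra $R[I_c(G)t]$ of a perfect graph $G$ is normal.
\end{Theorem}

\demo For each clique $Q$, give the monomial $x^at^b$ the weight
$$
\ell_Q(a,b)=\textstyle\sum_{x_i\in Q}a_i-b(|Q|-1).
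$$
For $0\neq f\in R[t]$, let $\nu_Q(f)$ be the least weight of a monomial of
$f$. As $\ell_Q$ is linear and $R[t]$ is a domain, $\nu_Q$ extends to a
valuation of the field $L=K(x_1,\ldots,x_n,t)$. Let $V_Q$ be its valuation
ring. Theorem~\ref{powers} says that
$$
R[Jt]=R[t]\cap\bigcap_Q V_Q .
$$
Every ring on the right is integrally closed in $L$, hence so is $R[Jt]$.
\QED

\begin{Example}\rm Perfection is used only in Case (A), and
Theorem~\ref{powers} fails without it. For the pentagon, $x_1\cdots x_5$
is $2$-admissible, but it is not in $J^2$ because every vertex cover has
at least three vertices.
\end{Example}

For the Gorenstein property we quote the theorems of Hochster and of
Danilov and Stanley \cite[Theorem~6.3.5]{BHer}. They state that if
$\Gamma\subset\mathbb{R}_+^d$ is a rational polyhedral cone of dimension
$d$, then $K[\Gamma\cap\mathbb{Z}^d]$ is Cohen--Macaulay, and its
canonical module is the ideal spanned by the monomials with exponent in
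the interior of $\Gamma$. The argument below is that of
\cite[Corollary~2.12]{perfect}, where $G$ is assumed unmixed. That
hypothesis matters only for the grading.

\begin{Corollary}\label{gorenstein}
If $G$ is perfect, then $R[Jt]$ is Gorenstein. If $G$ is also unmixed,
then $R[Jt]$ is a standard graded $K$-algebra.
\end{Corollary}

\demo Let $\Gamma\subset\mathbb{R}^{n+1}$ be the cone defined by
$\ell_Q\geq 0$ for all cliques $Q$. The empty clique and the singletons
force $\Gamma\subset\mathbb{R}_+^{n+1}$, so
$R[Jt]=K[\Gamma\cap\mathbb{Z}^{n+1}]$ by Theorem~\ref{powers}. Every
$\ell_Q$ takes the value $1$ at $\mathbf{1}=(1,\ldots,1)$. Hence $\Gamma$
has dimension $n+1$. Moreover, a lattice point $z$ is interior exactly
when $\ell_Q(z)\geq 1$ for all $Q$, that is, when
$z-\mathbf{1}\in\Gamma$. The canonical module is therefore the principal
ideal $(x_1\cdots x_nt)$, and $R[Jt]$ is Gorenstein.

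If all minimal vertex covers have size $g$, put $\deg(x_i)=1$ and
$\deg(t)=1-g$. Then the generators $x_i$ and $x_Ct$, with $C$ a minimal
vertex cover, have degree $1$. \QED

\section{Symbolic Rees algebras of edge ideals}\label{symbolic}

For a monomial $m$, let $\tau(m)$ be the minimum of $\deg_C(m)$ over the
vertex covers $C$ of $G$. The ideal $I^{(b)}$ is the intersection of the
ideals $(C)^b$, where $C$ runs over the minimal vertex covers. Thus
$mt^b\in R_s(I)$ if and only if $b\leq\tau(m)$.

The next lemma is the counting argument from Lov\'asz's proof of the
perfect graph theorem (\cite{lovasz}; see \cite[Section~2]{trotignon}),
with Theorem~\ref{powers} in place of replication.

\begin{Lemma}\label{peel}
Let $G$ be perfect and let $m\neq 1$ be a monomial. There is a non-empty
clique $Q$ such that $x_Q$ divides $m$ and
$\tau(m/x_Q)\geq\tau(m)-(|Q|-1)$.
\end{Lemma}

\demo Write $m=x^a$ and $\tau=\tau(m)$. Let $C_1,\ldots,C_p$ be all the
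vertex covers $C$, minimal or not, with $\deg_C(m)=\tau$. We claim that
some clique is contained in no $C_j$. Otherwise every vertex lies in some
$C_j$, so
$$
x^c=x_{C_1}\cdots x_{C_p}/x_X
$$
is a monomial of $R$. It is $(p-1)$-admissible, because a clique $Q$ lies
in one $C_j$ and has at least $|Q|-1$ vertices in each of the others. By
Theorem~\ref{powers}, $x^c\in J^{p-1}$, and therefore
$$
p\tau-\deg(m)=\textstyle\sum_i a_ic_i\geq (p-1)\tau .
$$
This gives $\tau\geq\deg(m)$. That is impossible, since
$X\setminus\{x_i\}$ is a vertex cover for any $x_i$ dividing $m$. The
claim follows.

Let $Q$ be a clique contained in no $C_j$. Adding to some $C_j$ the
vertices that do not divide $m$ gives another cover in the list. So we may
delete these vertices from $Q$, and $Q$ is still contained in no $C_j$.
Now $Q\neq\emptyset$ and $x_Q$ divides $m$. For any vertex cover $C$,
$$
\deg_C(m/x_Q)=\deg_C(m)-|Q\cap C|\geq\tau-(|Q|-1).
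$$
Indeed, $|Q\cap C|\leq|Q|-1$ if $C$ is in the list, and
$\deg_C(m)\geq\tau+1$ if it is not. \QED

\medskip

The following result is \cite[Corollary~3.3]{perfect}. It was also proved
by Sullivant \cite[Section~3]{sullivant}, using the perfect graph theorem
and the replication lemma.

\begin{Theorem}\label{symbolic-cliques}
If $G$ is perfect, then
$$
R_s(I)=K[\,x_Qt^{|Q|-1}\,\vert\, Q\mbox{ is a non-empty clique of }G\,].
$$
\end{Theorem}

\demo Call the right hand side $B$. It contains $R$, because singletons
are cliques. It is contained in $R_s(I)$, because $\tau(x_Q)\geq|Q|-1$.
For the other inclusion we show, by induction on $\deg(m)$, that
$mt^b\in B$ whenever $0\leq b\leq\tau(m)$.

This is clear for $b=0$. If $b\geq 1$, then $m\neq 1$, and we take $Q$ as
in Lemma~\ref{peel}. If $b\leq|Q|-1$, choose $Q'\subset Q$ with $b+1$
vertices; then $mt^b=(m/x_{Q'})\cdot x_{Q'}t^b\in B$. If $b>|Q|-1$, then
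$(m/x_Q)t^{b-|Q|+1}\in B$ by the lemma and induction, and multiplying by
$x_Qt^{|Q|-1}$ gives $mt^b\in B$. \QED

\medskip

The lattice points of the Simis cone of $I$
\cite[Definition~3.1]{perfect} are the vectors $(a,b)\in\mathbb{N}^{n+1}$
with $b\leq\tau(x^a)$. Taking exponents in
Theorem~\ref{symbolic-cliques} therefore gives
\cite[Theorem~3.2]{perfect}:

\begin{Corollary}
If $G$ is perfect, the semigroup of lattice points of the Simis cone of
$I$ is generated by the vectors $(\omega,|\omega|-1)$, where $\omega$ runs
over the incidence vectors of the non-empty cliques of $G$ and
$|\omega|=\sum_i\omega_i$.
\end{Corollary}

\end{document}
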